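\documentclass[notitlepage,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\grad}{\nabla}
\newcommand{\ginfdel}{\Delta^\gamma_\infty}

\begin{document}

\title[A short proof of a Liouville theorem]
{A short proof of the Liouville theorem for KPP type equations with infinity Laplacian and gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Biswas and Vo that the KPP type equation
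$$\ginfdel u+q(x)\cdot\grad u\,|\grad u|^{2-\gamma}+f(x,u)\,=\,0\quad\text{in }\Rd,\qquad \gamma\in[0,2],$$
has exactly one bounded positive solution. One exponential test function shows that the logarithm of a bounded positive supersolution is globally Lipschitz. One paraboloid then bounds these supersolutions from below, and their infimum is the solution. No subsolution has to be constructed, and we use no eigenvalue, Dirichlet problem, iteration or sliding. The same proof covers drifts that do not vanish at infinity, up to an explicit threshold whose constant is sharp.
\end{abstract}

\maketitle

\section{Introduction}
The infinity Laplacian goes back to Aronsson's study of optimal Lipschitz extensions \cite{A67}, and since the work of Jensen \cite{J93} it has been treated by viscosity methods \cite{CIL}. We fix $\gamma\in[0,2]$, write $h=3-\gamma$, and consider the $h$-homogeneous operator
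$$\sL u=\ginfdel u+q(x)\cdot\grad u\,|\grad u|^{h-1},\qquad
\ginfdel u=|\grad u|^{-\gamma}\langle D^2u\,\grad u,\grad u\rangle .$$
Our subject is the equation
\begin{equation}\label{E1.1}
\sL u+f(x,u)\,=\,0\quad\text{in }\Rd,
\end{equation}
with $f$ of Fisher--KPP type. The model case is $f(x,s)=s^h(1-s)$.

For linear uniformly elliptic operators, the existence and uniqueness of a bounded positive solution was proved by Berestycki, Hamel and Rossi \cite{BHR}. Biswas and Vo \cite[Theorem~4.1]{BV} obtained the corresponding result for \eqref{E1.1} when $q$ vanishes at infinity. Their argument begins with a local Lipschitz estimate, a comparison principle, a strong maximum principle and the solvability of the Dirichlet problem. On these they build a theory of principal eigenvalues, which, together with a bump function, supplies a subsolution. A solution is then found by monotone iteration on expanding balls, and is bounded from below by sliding. Their sequel \cite{BV2} treats the complementary case, in which $f(x,s)/s^h$ is negative at infinity. We know of no other proof of the theorem.

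In this article we prove the theorem, under either of its two sets of hypotheses, by a more direct route. The starting point is that a positive supersolution $v\le S$ satisfies
\begin{equation}\label{E1.2}
v(x)\,\ge\, v(y)\,e^{-K|x-y|}\quad\text{for all }x,y\in\Rd,
\end{equation}
with $K$ independent of $v$. Hence $\log v$ can be touched from below by an arbitrarily flat paraboloid, and the equation at the contact point gives a positive lower bound for $v$ near infinity, again independent of $v$. This bound serves twice. It shows that the infimum of the positive supersolutions is positive, which gives existence. It also allows us to identify the limit of every solution at infinity, after which uniqueness is a comparison of logarithms. The only result we quote is the theorem on sums \cite[Theorem~3.2]{CIL}, which is also used in \cite{BV}.

The decay of $q$ was expected in \cite{BV} to be forced by the degeneracy of $\sL$. Our proof needs only that $q$ is bounded and that, for some $s_0>0$,
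$$\liminf_{|x|\to\infty}\Bigl(\frac{f(x,s_0)}{s_0^{h}}-\frac{h^h}{(h+1)^{h+1}}\,|q(x)|^{h+1}\Bigr)>0 .$$
For $\gamma=2$ this corresponds to the condition $\liminf_{|x|\to\infty}(4f_s(x,0)-|q(x)|^2)>0$ found in \cite{BHR} for the Laplacian. Example~\ref{Ex3.1} shows that the constant cannot be lowered for any $\gamma$. We also recover the companion nonexistence result \cite[Theorem~4.2]{BV} for bounded $q$.

Several of the tools have a history. Estimate \eqref{E1.2} is a global Harnack inequality. For infinity harmonic functions in the viscosity sense, the Harnack inequality is due to Lindqvist and Manfredi \cite{LM}, and its proof by a radial test function to Bhattacharya \cite{B01}. Exponential cones appear in \cite{PPS,LMC}. Local inequalities with lower order terms are proved in \cite[Theorem~2.1]{BV2} and, by a direct touching argument like ours, in \cite{MP}. Comparing logarithms is a familiar device in eigenvalue problems, see \cite{JLM}, and Perron's method for viscosity solutions is due to Ishii \cite{I87}. From \cite{BV} we keep the plan of finding the limit at infinity before comparing two solutions, the paraboloid that gives the upper limit, and the use of a Lipschitz bound when doubling variables.

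\textit{Two sections follow. Section~\ref{S2} contains the estimate \eqref{E1.2} and a comparison principle. In Section~\ref{S3} we state the main results, give the example, and prove existence, uniqueness and nonexistence.}

\section{Regularity and comparison principle}\label{S2}
From now on $q:\Rd\to\Rd$ is bounded and continuous, and $\sB_r$ is the open ball of radius $r$ about the origin. For $p\ne0$ and a symmetric matrix $X$, put
$$A^+(p,X)=A^-(p,X)=|p|^{-\gamma}\langle Xp,p\rangle .$$
If $\gamma<2$, set $A^\pm(0,X)=0$. If $\gamma=2$, let $A^+(0,X)$ and $A^-(0,X)$ be the largest and the smallest eigenvalue of $X$. Then $A^+$ is upper semicontinuous, $A^-$ is lower semicontinuous, both are nondecreasing in $X$, and
\begin{equation}\label{E2.1}
A^-\le A^+,\qquad |A^\pm(p,X)|\le |p|^{h-1}\|X\|\qquad(\text{with }0^0=1).
\end{equation}

\begin{definition}[Viscosity solution]
Let $F$ be continuous. A continuous function $u$ is a subsolution of $\ginfdel u+F(x,u,\grad u)=0$ if
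$$A^+(\grad\varphi(x),D^2\varphi(x))+F(x,u(x),\grad\varphi(x))\ge0$$
whenever $\varphi$ is $\cC^2$ near $x$ and $u-\varphi$ has a local maximum at $x$. Supersolutions are defined with $A^-$, local minima and the opposite inequality. A solution is a function with both properties.
\end{definition}

The solutions so defined are those of \cite{BV}. Adding $\pm|\cdot-x|^4$ to $\varphi$ shows that it is enough to test at strict extrema. The closed jet $\bar J^{2,+}u(x)$ consists of the limits of $(\grad\varphi_n(x_n),D^2\varphi_n(x_n))$, where $x_n\to x$ and $u-\varphi_n$ has a local maximum at $x_n$. Local minima give $\bar J^{2,-}u(x)$. By the semicontinuity of $A^\pm$, the defining inequalities extend to closed jets.

Let $g:\Rd\times(0,\infty)\to\R$ be continuous. For $s>0$ we have
$$A^\pm\bigl(sp,\,s(X+p\otimes p)\bigr)=s^h\bigl(A^\pm(p,X)+|p|^{h+1}\bigr).$$
Moreover, $\varphi$ touches $\log u$ exactly when $e^\varphi$ touches $u$. Therefore a positive $u$ is a subsolution (supersolution) of $\sL u+g(x,u)u^h=0$ if and only if $w=\log u$ is a subsolution (supersolution) of
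\begin{equation}\label{E2.2}
\ginfdel w+H(x,\grad w)+g(x,e^w)=0,\qquad H(x,p):=|p|^{h+1}+q(x)\cdot p\,|p|^{h-1}.
\end{equation}

We begin with the regularity estimate.

\begin{lemma}\label{L2.1}
Let $C\ge0$, and let $K>0$ satisfy $K^h(K-\|q\|_\infty)>C$. If $v$ is a positive supersolution of $\sL v-Cv^h=0$ in $\Rd$, then $\log v$ is $K$-Lipschitz.
\end{lemma}

\begin{proof}
Fix $y$ and put $\varphi(x)=v(y)e^{-K|x-y|}$. We must show that $v\ge\varphi$. If this fails, then $v-\varphi$ attains a negative minimum at some point $x$, because $v>0$ and $\varphi$ vanishes at infinity. Since $v(y)=\varphi(y)$, we have $x\ne y$. Thus $\varphi$ is smooth near $x$, with $|\grad\varphi|=K\varphi$ and $\ginfdel\varphi=K^{h+1}\varphi^h$. Hence
$$K^h(K-\|q\|_\infty)\,\varphi^h(x)\le\sL\varphi(x)\le Cv^h(x)\le C\varphi^h(x),$$
contrary to the choice of $K$.
\end{proof}

For the comparison principle we use the following case of the theorem on sums \cite[Theorem~3.2]{CIL}. \textit{Let $w_1,w_2$ be continuous in an open set, let $\theta\in\cC^2(\Rd)$, and suppose that $w_1(x)-w_2(y)-\theta(x-y)$ has a local maximum at $(\hat x,\hat y)$. Then, with $p=\grad\theta(\hat x-\hat y)$, there are symmetric matrices $X\le Y$ such that $(p,X)\in\bar J^{2,+}w_1(\hat x)$ and $(p,Y)\in\bar J^{2,-}w_2(\hat y)$.}

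\begin{theorem}[Comparison principle]\label{T2.1}
Let $g(x,\cdot)$ be strictly decreasing for each $x$, and let $\cO$ be a bounded open set. Let $w_1,w_2\in\cC(\bar\cO)$ be a subsolution and a supersolution, respectively, of \eqref{E2.2} in $\cO$, with $w_2$ Lipschitz on $\bar\cO$. Then
$$w_1-w_2\le\max_{\partial\cO}\,(w_1-w_2)_+\quad\text{in }\cO .$$
\end{theorem}

\begin{proof}
Otherwise $m=\max_{\bar\cO}(w_1-w_2)$ is positive and is not attained on $\partial\cO$. Let $(x_n,y_n)$ maximize $w_1(x)-w_2(y)-\frac n4|x-y|^4$ over $\bar\cO\times\bar\cO$. Comparison with the value at $(x_n,x_n)$ gives
$$\tfrac n4|x_n-y_n|^4\le w_2(x_n)-w_2(y_n)\le \mathrm{Lip}(w_2)\,|x_n-y_n|.$$
Hence $p_n=n|x_n-y_n|^2(x_n-y_n)$ is bounded and $x_n-y_n\to0$. Along a subsequence, $p_n\to p$ and $x_n,y_n\to z$. Since $w_1(x_n)-w_2(y_n)\ge m$, we have $w_1(z)-w_2(z)=m$. So $z\in\cO$, and $x_n,y_n\in\cO$ for large $n$.

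If $p_n\ne0$, the theorem on sums provides $X\le Y$ with
\begin{align*}
H(y_n,p_n)+g(y_n,e^{w_2(y_n)})&\le-A^-(p_n,Y)\\
&\le-A^+(p_n,X)\le H(x_n,p_n)+g(x_n,e^{w_1(x_n)}).
\end{align*}
If $p_n=0$, then $x_n=y_n$, and the test functions $\frac n4|\cdot-y_n|^4$ for $w_1$ and $-\frac n4|x_n-\cdot|^4$ for $w_2$ give the same inequalities with $X=Y=0$. In the limit the terms in $H$ cancel, leaving $g(z,e^{w_2(z)})\le g(z,e^{w_1(z)})$. This is impossible, as $w_1(z)>w_2(z)$.
\end{proof}

\section{Bounded positive solutions of the KPP type equation}\label{S3}
Let $f:\Rd\times[0,\infty)\to\R$ be continuous with $f(\cdot,0)=0$, and set
$$g(x,s)=\frac{f(x,s)}{s^h},\qquad s>0 .$$
The hypotheses of \cite{BV} are as follows.
\begin{itemize}
\item[(Q)] $q(x)\to0$ as $|x|\to\infty$.
\item[(A1)] On each compact subset of $[0,\infty)$, the functions $f(x,\cdot)$ have a common Lipschitz constant.
\item[(A2)] $f(\cdot,M)\le0$ for some $M>0$.
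\item[(A3)] As $s\to0$, $g(\cdot,s)$ converges uniformly to a function $\ell$ with $\liminf_{|x|\to\infty}\ell(x)>0$.
\item[(A4)] There is $M_1\in(0,M]$ such that, for all $\delta\in(0,M_1)$,
$$\liminf_{|x|\to\infty}\ \inf_{0<s<M_1-\delta}g(x,s)\;>\;0\;>\;\limsup_{|x|\to\infty}\ \sup_{M_1+\delta<s<2M}g(x,s).$$
\item[(A5)] $\inf_{x}\,\bigl(g(x,s)-g(x,t)\bigr)>0$ whenever $0<s<t$.
\end{itemize}
In their second set of hypotheses, (B2) and (B5) coincide with (A2) and (A5), and the others become:
\begin{itemize}
\item[(B1)] (A1) holds with $(0,\infty)$ in place of $[0,\infty)$.
\item[(B3)] For some $\alpha\in(0,h]$, $f(\cdot,s)/s^\alpha$ converges uniformly as $s\to0$ to a function with positive infimum.
\item[(B4)] (A4) holds with $f(x,s)/s^\alpha$ in place of $g(x,s)$.
\end{itemize}

The result we are after is \cite[Theorem~4.1]{BV}.

\begin{theorem}[Biswas--Vo]\label{T3.1}
Assume (Q), and either (A1)--(A5) or (B1)--(B5). Then \eqref{E1.1} has exactly one bounded positive solution.
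\end{theorem}

We treat the two cases together by keeping only what the proof uses. Put $c_h=h^h/(h+1)^{h+1}$, so that
\begin{equation}\label{E3.1}
\max_{t\ge0}\,(a\,t^h-t^{h+1})=c_h\,a^{h+1}\quad\text{for }a\ge0 .
\end{equation}

\begin{theorem}\label{T3.2}
Let $q$ be bounded and continuous. Suppose that there are $M,M_1,s_0>0$ such that
\begin{itemize}
\item[(G1)] $g(x,\cdot)$ is strictly decreasing for each $x$, $g(\cdot,s)$ is bounded below for each $s$, and $g(\cdot,M)\le0$;
\item[(G2)] $\liminf_{|x|\to\infty}\bigl(g(x,s_0)-c_h|q(x)|^{h+1}\bigr)>0$;
\item[(G3)] $\liminf_{|x|\to\infty}g(x,s)>0>\limsup_{|x|\to\infty}g(x,t)$ whenever $0<s<M_1<t$.
\end{itemize}
Then \eqref{E1.1} has exactly one bounded positive solution, and it tends to $M_1$ at infinity.
\end{theorem}

The next example, which is not needed for the proofs, shows that $c_h$ is the best constant.

\begin{example}\label{Ex3.1}
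For $\sigma>0$, take $q\equiv(h+1+\sigma)e_1$ and
$$g(s)=h^h(1+\sigma)\,(1+hs^\sigma)\,|1-s^\sigma|^{h-1}(1-s^\sigma).$$
The function $(1+hy)|1-y|^{h-1}(1-y)$ has derivative $-h(h+1)y|1-y|^{h-1}$, so (G1) and (G3) hold with $M=M_1=1$. The constant $1$ is a solution, and so is $u=(1+e^{h\sigma x_1})^{-1/\sigma}$. Indeed, with $w=\log u$, $y=u^\sigma$ and $t=h(1-y)$, we have $w'=-t$ and $w''=-h\sigma yt$. Hence
$$\ginfdel w+H(x,\grad w)=t^h\bigl(-h\sigma y+t-(h+1+\sigma)\bigr)=-t^h(1+\sigma)(1+hy)=-g(u).$$
Now $g(0+)/|q|^{h+1}\to c_h$ as $\sigma\to0$. Thus uniqueness fails if $c_h$ is replaced in (G2) by any smaller number.
\end{example}

We also record the nonexistence result \cite[Theorem~4.2]{BV}. Here $q$ is bounded, as it is in the proof given there.

\begin{theorem}[Biswas--Vo]\label{T3.3}
Let $g$ be strictly decreasing in $s$, let $g(\cdot,s)\to\ell$ uniformly as $s\to0$, and let $\limsup_{|x|\to\infty}g(x,t)<0$ for every $t>0$. If $\sL\cV+\ell(x)\cV^h=0$ has a supersolution $\cV$ in $\Rd$ with $\inf\cV>0$, then $0$ is the only bounded non-negative solution of \eqref{E1.1}.
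\end{theorem}

We turn to the proofs, and assume (G1)--(G3) in the three lemmas below. If $v$ is a supersolution of \eqref{E1.1} with $0<v\le S$, then $g(x,v(x))\ge\inf g(\cdot,S)>-\infty$. So Lemma~\ref{L2.1} gives
\begin{equation}\label{E3.2}
\log v\ \text{ is $K$-Lipschitz, with $K=K(S)$ independent of $v$.}
\end{equation}
The key step is the following lower bound.

\begin{lemma}\label{L3.1}
For each $S>0$ there is $R$ such that every supersolution $v$ of \eqref{E1.1} with $0<v\le S$ satisfies $v(z)>s_0$ for $|z|\ge R$.
\end{lemma}

\begin{proof}
Take $K$ from \eqref{E3.2}. By (G2) there are $\varepsilon,R_0>0$ such that
$$g(x,s_0)>\varepsilon(2K)^{h-1}+c_h|q(x)|^{h+1}\quad\text{for }|x|\ge R_0 .$$
Let $|z|\ge R:=R_0+2K/\varepsilon$ and $w=\log v$. Since $w$ is Lipschitz, $w+\frac\varepsilon2|\cdot-z|^2$ attains its minimum at some point $x$, and
$$\tfrac\varepsilon2|x-z|^2\le w(z)-w(x)\le K|x-z| .$$
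Thus $v(x)\le v(z)$, the vector $p=\varepsilon(z-x)$ satisfies $|p|\le2K$, and $|x|\ge R_0$. We test \eqref{E2.2} at $x$ with $-\frac\varepsilon2|\cdot-z|^2$. By \eqref{E2.1} and \eqref{E3.1},
$$g(x,v(x))\le\varepsilon|p|^{h-1}+|q(x)|\,|p|^h-|p|^{h+1}\le\varepsilon(2K)^{h-1}+c_h|q(x)|^{h+1}<g(x,s_0).$$
Hence $v(z)\ge v(x)>s_0$.
\end{proof}

Existence now follows from Perron's argument, which we include in full.

\begin{lemma}\label{L3.2}
Equation \eqref{E1.1} has a solution $u$ with $0<u\le M$.
\end{lemma}

\begin{proof}
Let $\cA$ be the set of supersolutions $\psi\le\log M$ of \eqref{E2.2} in $\Rd$. It contains the constant $\log M$. By \eqref{E3.2} and Lemma~\ref{L3.1}, its members have a common Lipschitz constant and exceed $\log s_0$ outside a common ball. Therefore $w=\inf_{\psi\in\cA}\psi$ is finite and Lipschitz. We show that $w$ solves \eqref{E2.2}, so that $u=e^w$ is as required.

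Suppose that $w-\varphi$ has a strict minimum $0$ at the centre $x_0$ of a closed ball. Choose $\psi_n\in\cA$ with $\psi_n(x_0)\to w(x_0)$, and let $x_n$ minimize $\psi_n-\varphi$ over the ball. Then
$$0\le(w-\varphi)(x_n)\le(\psi_n-\varphi)(x_n)\le(\psi_n-\varphi)(x_0)\to0,$$
so $x_n\to x_0$ and $\psi_n(x_n)\to w(x_0)$. As $A^-$ is lower semicontinuous, the supersolution inequality for $\psi_n$ at $x_n$ passes to the limit. Thus $w\in\cA$.

If $w$ is not a subsolution, there is $\varphi$ such that $w-\varphi$ has a strict local maximum $0$ at some $x_0$, and
$$A^+(\grad\varphi,D^2\varphi)+H(x,\grad\varphi)+g(x,e^{\varphi-\eta})<0$$
for $x=x_0$ and $\eta=0$. By upper semicontinuity, this persists for $x$ in a small ball $\sB$ about $x_0$ and for all small $\eta>0$. So $\varphi-\eta$ is a supersolution in $\sB$. Taking first $\sB$ and then $\eta$ small, we also have $\varphi-\eta>w$ on $\partial\sB$. The minimum of two supersolutions is a supersolution, so replacing $w$ by $\min\{w,\varphi-\eta\}$ in $\sB$ produces a member of $\cA$. Its value at $x_0$ is $w(x_0)-\eta$, which contradicts the definition of $w$.
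\end{proof}

For uniqueness we need the behaviour at infinity.

\begin{lemma}\label{L3.3}
Every bounded positive solution $u$ of \eqref{E1.1} tends to $M_1$ at infinity.
\end{lemma}

\begin{proof}
Suppose that $u(z_n)\ge t>M_1$ with $|z_n|\to\infty$. Put $\varphi_n=|\cdot-z_n|^2/|z_n|$, and let $x_n$ maximize $u-\varphi_n$ over $\Rd$. Then $u(x_n)\ge t$ and $|x_n-z_n|^2\le|z_n|\sup u$. Hence $|x_n|\to\infty$, while $\grad\varphi_n(x_n)\to0$ and $D^2\varphi_n\to0$. The subsolution inequality gives $f(x_n,u(x_n))\ge-o(1)$, and so
$$g(x_n,t)\ge g(x_n,u(x_n))\ge-o(1).$$
This contradicts (G3).

If instead $u(z_n)\le s<M_1$, let $x_n$ minimize $u+\varphi_n$. In the same way, $|x_n|\to\infty$, $u(x_n)\le s$ and $f(x_n,u(x_n))\le o(1)$. By Lemma~\ref{L3.1}, $u(x_n)>s_0$ for large $n$. Hence $g(x_n,s)\le g(x_n,u(x_n))\le o(1)$, which again contradicts (G3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3.2}]
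Lemmas~\ref{L3.2} and \ref{L3.3} give a solution and its limit. Let $u_1,u_2$ be bounded positive solutions. Their logarithms are Lipschitz by \eqref{E3.2}, and $\log u_1-\log u_2\to0$ at infinity by Lemma~\ref{L3.3}. Applying Theorem~\ref{T2.1} in $\sB_r$ and letting $r\to\infty$, we get $u_1\le u_2$. By symmetry, $u_1=u_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3.1}]
We check (G1)--(G3). In both cases (A2) and (A5) hold, so for (G1) we need only bound $f(\cdot,s)$ from below for each $s$. Under (A1) this follows from $f(\cdot,0)=0$. In the second case, (B3) gives $s_1>0$ with $f(\cdot,s_1)\ge0$, and $f(\cdot,s)-f(\cdot,s_1)$ is bounded by (B1).

Either (A4) or (B4) gives (G3) for $t<2M$, because $g(x,s)$ and $f(x,s)/s^\alpha$ differ by a positive factor independent of $x$. Monotonicity extends it to $t\ge2M$. Finally, (Q) and (G3) give (G2) with $s_0=M_1/2$.
\end{proof}

It remains to deduce the nonexistence result.

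\begin{proof}[Proof of Theorem~\ref{T3.3}]
We first note that $\log\cV$ is Lipschitz on every ball $\sB_r$. Take $C=\sup_{\sB_{r+1}}|\ell|$, and take $K$ as in Lemma~\ref{L2.1} and so large that $e^{-K}\sup_{\sB_r}\cV\le\inf\cV$. For $y\in\sB_r$, the function $\cV-\cV(y)e^{-K|\cdot-y|}$ can then be negative only in $\sB_{r+1}$. There $\sL\cV\le C\cV^h$, so the proof of Lemma~\ref{L2.1} applies unchanged.

Let $u\not\equiv0$ be a bounded non-negative solution. The first paragraph of the proof of Lemma~\ref{L3.3} now applies to every $t>0$, so $u\to0$ at infinity. For small $\mu>0$, the open set $\cO=\{u>\mu\cV\}$ is therefore nonempty and bounded, and $u=\mu\cV$ on $\partial\cO$. Since $g\le\ell$, the function $\mu\cV$ is a supersolution of \eqref{E1.1}. Theorem~\ref{T2.1}, applied to $\log u$ and $\log(\mu\cV)$, gives $u\le\mu\cV$ in $\cO$, a contradiction.
\end{proof}

\end{document}
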